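\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Sharp well-posedness for the $H^1$-projection]{The sharp range of well-posedness for the $H^1$-projection onto incompressible maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

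\begin{abstract}
In every dimension $d\ge2$, we show that the $H^1$-projection onto incompressible maps is single-valued on a $W^{2,r}$-neighborhood of the identity if and only if $r>d$ or $r=d=2$. Gangbo, Jacobs and Kim had treated the case $r>d\in\{2,3\}$. All data in some $C^{1,\omega}$-neighborhood project to diffeomorphisms if and only if $\omega$ is a Dini modulus, and uniqueness fails for smooth data arbitrarily $C^1$-close to the identity. The main tools are a Hardy space estimate for measure-preserving maps, and a planar $H^2$ estimate that does not depend on the Lipschitz norm of the deformation.
\end{abstract}
\maketitle

\section{Introduction}

Equilibria of an incompressible elastic body are found by minimizing a stored energy among deformations with unit Jacobian. For polyconvex energies \cite{Ball}, the direct method often gives a minimizer in a suitable weak class, but does not tell whether it is unique or regular. We study these questions for the neo-Hookean energy, written as a nearest point problem.

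Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded connected open set with smooth boundary, and let $a>0$. For $S\in H^1(\Omega;\RR^d)$ put
\[
\langle u,v\rangle_a:=\int_\Omega u\cdot v+a\,Du:Dv,\qquad J_S(Z):=\tfrac12\norm{Z-S}_a^2 .
\]
Let $\Diff$ be the set of $C^1$ diffeomorphisms of $\bar\Omega$ with $\det DZ=1$ and $Z|_{\partial\Omega}=\id$. The \emph{$H^1$-projection problem} is to minimize $J_S$ over $\Diff$. We also consider the smallest sequentially weakly closed set $\cK\subset H^1(\Omega;\RR^d)$ containing $\Diff$. On $\cK$ a minimizer always exists.

Gangbo, Jacobs and Kim \cite{GJK} proved that the problem has a unique solution when $d\in\{2,3\}$ and $S$ is close to $\id$ in $W^{2,r}$ with $r>d$. They asked whether a weaker space would do. Since $J_S$ involves only $S$ and $DS$, it is natural to hope that closeness in $C^1$ is enough. This turns out to be false, and we find the exact range.

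\medskip
{\it For every $d\ge2$, the minimizer in $\cK$ is unique for all $S$ near $\id$ in $W^{2,r}$ exactly when $r>d$ or $r=d=2$. A minimizer in $\Diff$ exists for all $S$ near $\id$ in $C^{1,\omega}$ exactly when $\int_0^1\omega(t)\,dt/t<\infty$. Closeness in $C^1$ guarantees neither property.}
\medskip

To describe the proofs, we write the Euler--Lagrange equation for an incompressible map $Z$ and a multiplier $q\in L^2(\Omega)$:
\begin{equation}\label{EL}
\langle Z-S,w\rangle_a=\int_\Omega q\,\cof DZ:Dw\qquad\text{for all }w\in H^1_0(\Omega;\RR^d).
\end{equation}
With the pressure $p:=q\circ Z^{-1}$, its strong form is
\[
(I-a\Delta)(Z-S)+\cof DZ\,\nabla q=0,\qquad \cof DZ\,\nabla q=\nabla p(Z).
\]
If $(Z^*,q)$ solves \eqref{EL} and $w=Z-Z^*\in H^1_0$, then
\begin{equation}\label{expand}
J_S(Z)-J_S(Z^*)=\tfrac12\norm w_a^2+\int_\Omega q\,\cof DZ^*:Dw .
\end{equation}
As in \cite{GJK}, we construct a critical point and then show that the first term of \eqref{expand} dominates the second. The matrix inequality used for this in \cite{GJK} fails for $d\ge4$. We replace it by a Hardy space estimate that holds in all dimensions and needs the pressure to be small only in $\BMO$.

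At the critical exponent $r=d$, the gradient $DZ^*$ is no longer bounded in terms of the data, so the problem is not a perturbation of the Stokes system. In the plane we nevertheless obtain estimates that are uniform in $\norm{DZ^*}_{L^\infty}$. In the other direction, we use small data acting on many scales to build up a large strain in a tiny ball. There a further small load makes the body buckle, and uniqueness is lost.

\section{Summary of main results}

We write $\norm\cdot_r$ for the $L^r$ norm and $|\cdot|$ for the Frobenius norm. Constants may depend on $\Omega$ and $a$ unless stated otherwise. All our positive results give the inequality
\begin{equation}\label{growth}
J_S(Z)\ge J_S(Z^*)+\tfrac14\norm{Z-Z^*}_a^2\qquad\text{for all }Z\in\cK .
\end{equation}
When $Z^*\in\cK$, it shows that $Z^*$ is the unique minimizer and that all minimizing sequences converge to it in $H^1$.

\begin{thm}[Uniqueness]\label{thm:unique}
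Let $d\ge2$. Let $Z^*$ be a bi-Lipschitz homeomorphism of $\bar\Omega$ with $Z^*|_{\partial\Omega}=\id$, $\det DZ^*=1$, and all singular values of $DZ^*$ at least $\sigma>0$. Suppose that $(Z^*,q)$ solves \eqref{EL}, and that on $\Omega$ the pressure is $p_0+p_1$, where $p_0\in C^2(\RR^d)$, $D^2p_0\ge-\alpha I$ and $p_1\in\BMO(\RR^d)$. Set
\[
\beta:=\sigma^{-2}\min\big\{\osc_\Omega p_1,\ C_d\norm{p_1}_{\BMO}\big\},
\]
where $C_d$ is a dimensional constant. Then for every $Z\in\cK$,
\[
J_S(Z)-J_S(Z^*)\ge\frac{1-\alpha}2\norm{Z-Z^*}_2^2+\frac{a-\beta}2\norm{DZ-DZ^*}_2^2 .
\]
In particular \eqref{growth} holds if $\alpha\le1/2$ and $\beta\le a/2$.
\end{thm}

\begin{thm}[Existence above the critical exponent]\label{thm:super}
Let $2\le d<r<\infty$ and $\gamma:=\frac{d+r}{2r}$. There are $\varepsilon,C>0$, depending only on $\Omega$ and $r$, with the following property. If $a>0$, $S\in W^{2,r}$ and
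\[
\delta:=\norm{(I-a\Delta)(S-\id)}_r\le\varepsilon a^{\gamma},
\]
then some $Z^*\in\Diff\cap W^{2,r}$ satisfies \eqref{growth} and $\norm{Z^*-\id}_r+a\norm{D^2Z^*}_r\le C\delta$.
\end{thm}

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. It is \emph{Dini} if $\int_0^1\omega(t)\,dt/t<\infty$. We write $L^{d,s}$ for the Lorentz spaces.

\begin{thm}[Existence for Dini data]\label{thm:dini}
Let $d\ge2$. Suppose that $\norm{S-\id}_{C^{1,\omega}}$ is sufficiently small for a Dini modulus $\omega$, or that $\norm{S-\id}_{C^1}+\norm{D^2S}_{L^{d,1}}$ is sufficiently small. Then some $Z^*\in\Diff$ satisfies \eqref{growth}.
\end{thm}

\begin{thm}[The critical exponent in the plane]\label{thm:plane}
Let $d=2$. There are $\varepsilon>0$ and $m>2$ such that, whenever $\norm{S-\id}_{H^2}\le\varepsilon$, some $Z^*\in\cK$ satisfies \eqref{growth} and $\norm{Z^*-\id}_{H^2}\le C\norm{S-\id}_{H^2}$. If moreover $S\in W^{2,m}$, with a norm of any size, then $Z^*\in\Diff\cap W^{2,m}$.
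\end{thm}

\begin{thm}[Counterexamples]\label{thm:counter}
Let $d\ge2$ and $\varepsilon>0$.
\begin{itemize}
\item[(a)] Let $\omega$ be a modulus that is not Dini, and let $s>1$. There is $S$, equal to $\id$ near $\partial\Omega$, with $\norm{S-\id}_{C^{1,\omega}}+\norm{D^2S}_{L^{d,s}}<\varepsilon$, such that $J_S$ has no minimizer in $\Diff$.
\item[(b)] Let $1\le r\le d$ and $(r,d)\ne(2,2)$. There is $S$, with $S-\id\in C_c^\infty(\Omega)$ and $\norm{S-\id}_{C^1}+\norm{S-\id}_{W^{2,r}}<\varepsilon$, such that $J_S$ has at least two minimizers in $\cK$.
\end{itemize}
\end{thm}

Since $L^{d,d}=L^d$, these theorems combine into the following classification.

\begin{corollary}
Let $d\ge2$, let $1\le r<\infty$, and let $\omega$ be a modulus.
\begin{itemize}
\item[(i)] $J_S$ has a unique minimizer in $\cK$ for all $S\in H^1$ in some $W^{2,r}$-neighborhood of $\id$ if and only if $r>d$ or $r=d=2$.
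\item[(ii)] $J_S$ has a minimizer in $\Diff$ for all $S\in H^1$ in some $W^{2,r}$-neighborhood of $\id$ if and only if $r>d$. The same holds on some $C^{1,\omega}$-neighborhood if and only if $\omega$ is Dini. In these cases the minimizer is unique for $S$ near $\id$.
\end{itemize}
\end{corollary}

\begin{remark}
We do not know whether the two minimizers in Theorem \ref{thm:counter}(b) can be taken in $\Diff$. We also do not determine for which non-Dini moduli uniqueness in $\cK$ persists near $\id$.
\end{remark}

We now compare these results with earlier work. Theorem 2.1 of \cite{GJK} requires $d\le3$ and a bound on $q$ that implies $\osc q\le a\sigma^2/(1+\frac32(1+\sqrt3))$. By Theorem \ref{thm:unique}, $\osc q\le a\sigma^2$ suffices in every dimension. Theorem 2.2 of \cite{GJK} imposes four smallness conditions, and Theorem \ref{thm:super} retains only the scale-invariant one.

Regular equilibria under small loads were constructed by Le Dret \cite{LeDret}, and Zhang \cite{Zhang} identified such equilibria with minimizers for energies that control the cofactor. The criterion by semiconvexity of the pressure is due to Ghoussoub, Kim, Lavenant and Palmer \cite{GKLP}, and we treat $p_0$ as they do. For other small-pressure criteria see \cite{SS,DB}. In the plane, \eqref{expand} leads to the inequalities for $\int|Dw|^2+f\det Dw$ studied by Bevan, Kru\v z\'ik and Valdman \cite{BKV1,BKV2}, and the $\BMO$ criterion follows directly from \cite{CLMS}. The space $\BMO$ also enters the small-strain uniqueness theorem of \cite{Spector}. Spadaro \cite{Spadaro} found strictly polyconvex problems with several minimizers. The point of Theorem \ref{thm:counter}(b) is that the data are arbitrarily small.

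\section{A sufficient condition for minimality: proof of Theorem \ref{thm:unique}}

Every $Z\in\cK$ equals $\id$ on $\partial\Omega$ and preserves the Lebesgue measure on $\Omega$. If $d=2$, it also satisfies $\det DZ=1$ a.e. Indeed, these properties pass to weak $H^1$ limits, by Rellich's theorem and the distributional continuity of planar Jacobians.

We use the div-curl inequality of Coifman, Lions, Meyer and Semmes \cite{CLMS}: if $B\in L^2(\RR^d;\RR^d)$ is divergence free, $g\in H^1(\RR^d)$ and $p$ is bounded, then
\begin{equation}\label{CLMS}
\Big|\int p\,B\cdot\nabla g\Big|\le C\norm p_{\BMO}\norm B_2\norm{\nabla g}_2 .
\end{equation}
The next proposition is a nonlinear counterpart. Its proof uses Lipschitz truncation, an idea that goes back to \cite{AF}.

\begin{prop}\label{prop:hardy}
Let $W\in H^1(\RR^d;\RR^d)$ have compact support, and suppose that $Y=\id+W$ preserves Lebesgue measure. Then $\dv W\ge-\frac12|DW|^2$ a.e., and
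\[
\Big|\int p\,\dv W\Big|\le\frac{C_d}2\norm p_{\BMO}\norm{DW}_2^2\qquad\text{for all }p\in\BMO(\RR^d).
\]
\end{prop}

\begin{proof}
Up to a null set, $\RR^d$ is a countable union of sets on which $Y$ is Lipschitz. For a compact subset $F$ of one of them, the area formula gives
\[
|F|\le|Y^{-1}(Y(F))|=|Y(F)|\le\int_F|\det DY|.
\]
So $|\det DY|\ge1$ a.e. The arithmetic-geometric mean inequality then gives $|I+DW|^2\ge d$, which is the first claim.

For the second claim we may truncate and normalize, so that $p$ is bounded and $\norm p_{\BMO}\le1$. Let $\eta>0$ be a small dimensional constant, and let $E$ be the bounded open set where the uncentered maximal function of $|DW|$ exceeds $\eta$. Then $|E|\le C\norm{DW}_2^2$. Take Whitney cubes $Q_i$ of $E$ with sides $\ell_i$, and a standard partition of unity $\varphi_i$ subordinate to $Q_i^*=\frac98Q_i$. With subscripts denoting averages, set
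\[
b_i:=\varphi_i(W-W_{Q_i^*}),\qquad V:=W-\sum_ib_i .
\]
The mean of $|DW|$ on a fixed dilate of $Q_i$ is at most $C\eta$. As usual, Poincar\'e's inequality and the bounded overlap of the $Q_i^*$ give
\[
\norm{Db_i}_2\le C\norm{DW}_{L^2(Q_i^*)},\qquad\int_{Q_i}|W-V|\le C\ell_i|Q_i|,\qquad|DV|\le C\eta .
\]
Also $V=W$ off $E$, and $\norm{DV}_2\le C\norm{DW}_2$. Choose $\eta$ so that $|DV|\le1/2$. Then $X:=\id+V$ is bi-Lipschitz, and
\[
\dv W=\sum_i\dv b_i-\int_0^1\big(\cof(I+tDV)-I\big):DV\,dt+(\det DX-1).
\]
We test the three terms against $p$. Since $\int\dv b_i=0$, the John--Nirenberg inequality bounds the first by
\[
C\sum_i|Q_i|^{1/2}\norm{DW}_{L^2(Q_i^*)}\le C|E|^{1/2}\norm{DW}_2\le C\norm{DW}_2^2 .
\]
The rows of $\cof(I+tDV)-I$ are divergence free and bounded by $C|DV|$. So \eqref{CLMS} bounds the second by $C\norm{DW}_2^2$.

For the third, let $U:=X^{-1}\circ Y$. Then $U=\id$ off $E$, $|U-\id|\le2|W-V|$, and $|U^{-1}(F)|\le C|F|$ for Borel sets $F$. On a large ball, which both $X$ and $Y$ preserve, we have $\int p\det DX=\int p\circ X^{-1}=\int p\circ U$. Hence
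\[
\int p\,(\det DX-1)=\sum_i\int_{Q_i}(p\circ U-p).
\]
Fix a Whitney cube $Q$ with center $c$ and side $\ell$, and let $h(y):=1+|y-c|/\ell$. Summing the John--Nirenberg inequality over dyadic annuli gives
\[
\int_{\RR^d}|p-p_Q|^{d+2}h^{-d-1}\le C|Q|.
\]
Since $t\le t^{d+2}h^{-d-1}+h$ for all $t\ge0$, it follows that
\[
\int_Q|p\circ U-p_Q|\le C|Q|+\int_Qh\circ U\le C|Q|+\frac2\ell\int_Q|W-V|\le C|Q|.
\]
Also $\int_Q|p-p_Q|\le|Q|$. Thus the third term is at most $C|E|\le C\norm{DW}_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $w=Z-Z^*$, and let $W:=w\circ(Z^*)^{-1}$, extended by zero. Then $Y=\id+W$ preserves measure, $\norm W_2=\norm w_2$ and $\norm{DW}_2\le\sigma^{-1}\norm{Dw}_2$. The last term of \eqref{expand} equals $\int(p_0+p_1)\dv W$. Since $\int_\Omega p_0(Y)=\int_\Omega p_0$,
\[
\int_\Omega p_0\dv W=\int_\Omega\big(p_0(Y)-p_0-\nabla p_0\cdot W\big)\ge-\frac\alpha2\norm W_2^2 .
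\]
If $p_1$ is bounded on $\Omega$, the first part of Proposition \ref{prop:hardy} gives
\[
\int_\Omega p_1\dv W=\int_\Omega(p_1-\inf_\Omega p_1)\dv W\ge-\tfrac12\osc_\Omega p_1\,\norm{DW}_2^2 .
\]
Together with the second part, this shows that $\int p_1\dv W\ge-\frac\beta2\norm{Dw}_2^2$.
\end{proof}

\section{Stokes estimates and the proofs of Theorems \ref{thm:super} and \ref{thm:dini}}

Write $Z=\id+u$ with $u=0$ on $\partial\Omega$. The constraint becomes
\[
\dv u=N(Du):=1+\tr Du-\det(I+Du).
\]
The polynomial $N$ vanishes to second order at $0$, and
\[
N(Du)=\dv G(u),\qquad G(u):=-\int_0^1\big(\cof(I+tDu)-I\big)^Tu\,dt .
\]
In particular $N(Du)$ has mean zero. A map in $C^1(\bar\Omega)$ with unit Jacobian that equals $\id$ on $\partial\Omega$ belongs to $\Diff$ \cite[Theorem 5.5-2]{Ciarlet}. We normalize $q$ to have mean zero.

\subsection{Proof of Theorem \ref{thm:super}}
Here constants do not depend on $a$. Let
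\[
\cN(u,q):=\norm u_r+a\norm{D^2u}_r+\norm{\nabla q}_r .
\]
By Farwig and Sohr \cite[Theorem 1.2]{FS}, the system $(I-a\Delta)u+\nabla q=F$, $\dv u=g$, $u|_{\partial\Omega}=0$, where $g=\dv G\in W^{1,r}$ and $G\in W^{1,r}_0$, has a unique solution, and
\[
\cN(u,q)\le C_0\big(\norm F_r+a\norm{\nabla g}_r+\norm G_r\big).
\]
We seek a fixed point with
\[
F=(I-a\Delta)(S-\id)+(I-\cof(I+Du))\nabla q,\qquad G=G(u).
\]
The Gagliardo--Nirenberg inequality gives $\norm{Du}_\infty\le Ca^{-\gamma}\cN(u,q)$. Each nonlinear term is a sum of products of at least one factor $Du$ with one factor $\nabla q$, $aD^2u$ or $u$. On the ball $\cN\le2C_0\delta$, these terms are therefore Lipschitz with constant $Ca^{-\gamma}\delta\le C\varepsilon$. For small $\varepsilon$, the contraction principle gives a solution $(Z^*,q)$ of \eqref{EL} with $\cN\le2C_0\delta$ and $\norm{DZ^*-I}_\infty\le1/2$.

Extend $p$ to $\RR^d$ with $\norm{\nabla p}_r\le C\delta$. Let $p_0$ be its mollification at scale $\sqrt a$, and let $p_1=p-p_0$. By the inequalities of H\"older and Morrey,
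\[
\norm{D^2p_0}_\infty+a^{-1}\norm{p_1}_\infty\le Ca^{-\frac12-\frac d{2r}}\delta\le C\varepsilon .
\]
Theorem \ref{thm:unique} now gives \eqref{growth}. \qed

\subsection{Proof of Theorem \ref{thm:dini}}
Singular integrals do not preserve Dini continuity, so we work with mean oscillation. This device is standard in linear theory; see \cite{CD} for the Stokes system. For $x\in\Omega$ and $j\ge0$ put $s_j:=2^{-j}\operatorname{diam}\Omega$, $\Omega_j:=\Omega\cap B(x,s_j)$ and
\[
o_j(f):=\Big(\frac1{|\Omega_j|}\int_{\Omega_j}|f-f_{\Omega_j}|^2\Big)^{1/2},\qquad\norm f_{\cD}:=\norm f_\infty+\sup_{x\in\Omega}\sum_{j\ge0}o_j(f).
\]
Let $\cD\subset C(\bar\Omega)$ be the closure of $C^\infty(\bar\Omega)$ in this norm. It is a Banach algebra, because $o_j(fg)\le\norm f_\infty o_j(g)+\norm g_\infty o_j(f)$. Telescoping the averages gives
\begin{equation}\label{tele}
\norm f_\infty\le|f_\Omega|+C\sup_x\sum_jo_j(f).
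\end{equation}

For Dini $\omega$, the space $C^{0,\omega}$ embeds in $\cD$. Indeed $o_j(f)\le C\omega(s_j)$, and if $f_t$ mollifies an extension of $f$, then $o_j(f-f_t)\le C\min\{\omega(s_j),\omega(t)\}$. Functions with $\nabla f\in L^{d,1}$ embed as well, as in Stein's theorem \cite{Stein}. To see this, extend $f$ to $\RR^d$, put $l=\frac{2d}{d+2}<d$, and let $g$ be the decreasing rearrangement of $|\nabla f|$. The Sobolev--Poincar\'e and Hardy inequalities give
\[
\sum_jo_j(f)\le C\int_0^\infty t^{1/d}\Big(\frac1t\int_0^tg^l\Big)^{1/l}\frac{dt}t\le C\norm{\nabla f}_{L^{d,1}},
\]
and smooth functions are dense in this class. So it suffices to prove the theorem when $\norm{S-\id}_\infty+\norm{DS-I}_{\cD}$ is small.

For $f=(F,g)\in L^2$, let $\cT f:=(Du,q)$, where
\[
(I-a\Delta)u+\nabla q=\dv F,\qquad\dv u=g-g_\Omega,\qquad u\in H^1_0 .
\]
We use the classical global and local $L^p$ estimates for the Stokes system \cite[Chapter IV]{Galdi} in the following form. The operator $\cT$ preserves $C^\infty(\bar\Omega)$, and it is bounded on $L^2$ and on $W^{1,2d}\subset C^{1/2}$. If $f=0$ on $\Omega\cap B(x,s)$ with $s\le s_0$, then
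\begin{equation}\label{local}
[\cT f]_{C^{1/2}(\Omega\cap B(x,s/2))}\le Cs^{-(d+1)/2}\norm f_2 .
\end{equation}

\begin{lemma}\label{lem:D}
$\cT$ is bounded on $\cD$.
\end{lemma}

\begin{proof}
Fix a smooth $f$, a point $x$ and an integer $k\ge0$, and put $c_j=f_{\Omega_j}$. Let $\chi_0=1$. For $j\ge1$, let $\chi_j$ be a cutoff supported in $B(x,s_j)$, equal to $1$ on $B(x,s_{j+1})$, with $|\nabla\chi_j|\le C/s_j$. Then
\[
f=\sum_{j<k}(\chi_j-\chi_{j+1})(f-c_j)+\chi_k(f-c_k)+\sum_{j=1}^k\chi_j(c_j-c_{j-1})+c_0 .
\]
Consider the piece containing $f-c_j$. Its $L^2$ norm is at most $Cs_j^{d/2}o_j(f)$, and it contributes at most $C2^{(j-k)/2}o_j(f)$ to $o_k(\cT f)$. This follows from \eqref{local} if $j\le k-3$, since the piece vanishes on $\Omega_{j+2}$, and from the $L^2$ bound otherwise. The piece $\chi_j(c_j-c_{j-1})$ has $W^{1,2d}$ norm at most $Cs_j^{-1/2}o_{j-1}(f)$. Therefore
\[
o_k(\cT f)\le C2^{-k/2}\norm f_\infty+C\sum_{j\le k}2^{(j-k)/2}o_j(f).
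\]
Sum over $k$ and use \eqref{tele}.
\end{proof}

Equation \eqref{EL} and the constraint read
\[
(I-a\Delta)u+\nabla q=(S-\id)-\dv\Big(a(DS-I)+q\big(\cof(I+Du)-I\big)\Big),\qquad\dv u=N(Du).
\]
The force $S-\id$ contributes an element of $W^{1,2d}\subset\cD$ to $(Du,q)$, with norm at most $C\norm{S-\id}_\infty$. The nonlinear terms are polynomials in $(Du,q)$ that vanish to second order. By Lemma \ref{lem:D} and the algebra property, the contraction principle gives a solution with
\[
\norm{Du}_{\cD}+\norm q_{\cD}\le C\big(\norm{S-\id}_\infty+\norm{DS-I}_{\cD}\big).
\]
Then $Z^*=\id+u\in\Diff$, and Theorem \ref{thm:unique} with $p_0=0$ gives \eqref{growth}. \qed

\section{The critical exponent in the plane: proof of Theorem \ref{thm:plane}}

In this section $d=2$. We write $u=Z-\id$, $u_k=\partial_ku$, $f=(I-a\Delta)(S-\id)$ and $y\wedge z=y^1z^2-y^2z^1$. Let $n$ be the outer normal, $\tau=(-n^2,n^1)$ the unit tangent, and $\kappa=\tau\wedge\partial_\tau\tau$ the curvature of $\partial\Omega$. Extend $\tau$ to a field in $C_c^\infty(\RR^2)$. The seminorm of $\BMO(\Omega)$ is taken over squares contained in $\Omega$.

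\subsection{Estimates}
No constant below depends on $\norm{DZ}_\infty$.

\begin{lemma}\label{lem:compose}
If $Z\in\Diff$ and $\norm{D^2Z}_2\le1$, then $\norm{\phi\circ Z}_{\BMO(\Omega)}\le C\norm{\nabla\phi}_2$ for all $\phi\in H^1(\Omega)$.
\end{lemma}

\begin{proof}
By extension and density we may take $\phi\in C^\infty(\RR^2)$, and estimate by $\norm{\nabla\phi}_{L^2(\RR^2)}$. Let $Q\subset\Omega$ be a square. The rescaling $Z\mapsto\ell^{-1}Z(\ell\,\cdot)$, $\phi\mapsto\phi(\ell\,\cdot)$ preserves the Jacobian and the $L^2$ norms of $D^2Z$ and $\nabla\phi$. So we may assume that $Q$ has side $1$. By Sobolev's inequality there is an affine map with $|Z(x)-Ax-c|\le C$ on $Q$.

Put $L=1+|A|$, and let $\mu$ be the image under $Z$ of Lebesgue measure on $Q$. It is a probability measure supported in a ball $B(y_0,CL)$. Since $Z$ preserves area, $\mu(B(y,t))\le\pi t^2$. If $|A|\ge1$, the preimage of $B(y,t)$ lies in a strip of width $C(1+t)/L$. In all cases, then, $\mu(B(y,t))\le C(1+t)/L$. Combining the two bounds gives
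\[
\mu(B(y,t))\le C(t/L)^{2/3}\qquad(0<t\le L).
\]
Let $\phi_j(y)$ be the mean of $\phi$ on $B(y,2^{-j}L)$. By Poincar\'e's inequality and Fubini's theorem,
\[
\int|\phi_{j+1}-\phi_j|^2\,d\mu\le C\iint_{|z-y|<2^{-j}L}|\nabla\phi(z)|^2\,dz\,d\mu(y)\le C2^{-2j/3}\norm{\nabla\phi}_2^2 .
\]
Also $|\phi_0-\phi_0(y_0)|\le C\norm{\nabla\phi}_2$ on the support of $\mu$. Summing over $j$ gives $\int_Q|\phi(Z)-\phi_0(y_0)|\le C\norm{\nabla\phi}_2$.
\end{proof}

\begin{lemma}\label{lem:jac}
Let $v\in H^1(\Omega;\RR^2)$ satisfy $v\cdot n=0$ on $\partial\Omega$, and let $\psi$ be bounded with mean zero. Then $|\int_\Omega\psi\det Dv|\le C\norm\psi_{\BMO(\Omega)}\norm v_{H^1}^2$.
\end{lemma}

\begin{proof}
By Jones' theorem \cite{Jones} and truncation, $\psi$ has a bounded extension with $\norm\psi_{\BMO(\RR^2)}\le C\norm\psi_{\BMO(\Omega)}$. Its $L^3$ norm on the support of $\tau$ obeys the same bound. Extend $v\cdot\tau$ to $b\in H^1(\RR^2)$, and define $v=b\tau$ outside $\Omega$. The traces match, so $v\in H^1(\RR^2)$. The integral of $\psi\det Dv$ over $\RR^2$ is controlled by \eqref{CLMS}. Outside $\Omega$ we have $|\det Dv|\le C(|b||\nabla b|+b^2)$, whose $L^{3/2}$ norm is at most $C\norm v_{H^1}^2$.
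\end{proof}

Let $\mathbb Q$ be the Helmholtz projection onto gradients. It is bounded on $L^s(\Omega)$ for $1<s<\infty$ \cite[Chapter III]{Galdi}. Define the \emph{Stokes pressure} $P_u$ by $\nabla P_u=\mathbb Q(\Delta u-\nabla\dv u)$. Liu, Liu and Pego \cite[Theorem 1]{LLP} proved, with an even smaller first constant, that
\begin{equation}\label{LLP}
\norm{\nabla P_u}_2^2\le\tfrac34\norm{\Delta u}_2^2+C\norm{Du}_2^2\qquad\text{for all }u\in H^2\cap H^1_0 .
\end{equation}

\begin{lemma}\label{lem:LLP}
There are $m>2$ and $\theta<1$ such that $\norm{\nabla P_u}_s\le\theta\norm{\Delta u}_s+C\norm u_2$ for $s\in\{2,m\}$ and $u\in W^{2,s}\cap W^{1,s}_0$.
\end{lemma}

\begin{proof}
The operator $K:\Delta u\mapsto\nabla P_u$ is bounded on $L^2$ and $L^4$. Let $\Pi$ be the projection onto the first $k$ Dirichlet eigenfunctions, applied componentwise. For large $k$, \eqref{LLP} shows that $K(I-\Pi)$ has norm at most $9/10$ on $L^2$. By the Riesz--Thorin theorem its norm on $L^m$ is less than $1$ for some $m>2$. Finally, $\norm{K\Pi\Delta u}_s\le C\norm u_2$.
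\end{proof}

Fix this $m$. The next identity says that, up to quadratic errors, composition with $Z$ does not change the Stokes pressure.

\begin{lemma}\label{lem:identity}
If $Z\in\Diff\cap W^{2,m}$ and $\phi\in C^\infty(\bar\Omega)$, then
\[
\int_\Omega\Delta u\cdot\nabla\phi(Z)=\int_\Omega\nabla P_u\cdot\nabla\phi+R(\phi),
\]
where
\[
R(\phi):=2\sum_{k=1}^2\int_\Omega\phi(Z)\det Du_k-\int_{\partial\Omega}\kappa\,\phi\,|Du|^2 .
\]
\end{lemma}

\begin{proof}
Put $\Gamma(v):=(v\wedge\partial_2v,\,-v\wedge\partial_1v)$. We have $(\cof Du)^Tz=(z\wedge u_2,\,u_1\wedge z)$ and $\det Du=u_1\wedge u_2$. Expanding gives
\[
(\cof Du)^T\Delta u-\nabla\det Du=-\Gamma(u_1)-\Gamma(u_2).
\]
The constraint says that $\det Du=-\dv u$, and $\cof DZ=I+\cof Du$. Hence
\[
(\cof DZ)^T\Delta u=(\Delta u-\nabla\dv u)-\Gamma(u_1)-\Gamma(u_2).
\]
Test this against $\nabla\psi$, where $\psi=\phi\circ Z$. The left side gives $\int\Delta u\cdot\nabla\phi(Z)$. The field $\Delta u-\nabla\dv u$ is divergence free and $\psi-\phi\in H^1_0$, so this field gives $\int\nabla P_u\cdot\nabla\phi$.

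On $\partial\Omega$ we have $Du=\partial_nu\otimes n$ and $1=\det DZ=1+\partial_nu\cdot n$. So each $u_k$ is tangent to $\partial\Omega$. For a smooth field $v$ tangent to $\partial\Omega$, we have $\dv\Gamma(v)=2\det Dv$ and $\Gamma(v)\cdot n=v\wedge\partial_\tau v=\kappa|v|^2$. Thus
\[
-\int_\Omega\Gamma(v)\cdot\nabla\psi=2\int_\Omega\psi\det Dv-\int_{\partial\Omega}\kappa\,\psi\,|v|^2 .
\]
This extends to $v=u_k$ by approximation, since $u_k-(u_k\cdot\tau)\tau\in W^{1,m}_0$.
\end{proof}

\begin{prop}\label{prop:apriori}
There is $\delta_0\in(0,1]$ with the following property. If $Z\in\Diff\cap W^{2,m}$ and $p\in W^{1,m}$ satisfy $u-a\Delta u+\nabla p(Z)=f$ and $\norm u_{H^2}\le\delta_0$, then
\[
\norm u_{W^{2,s}}+\norm{\nabla p}_s\le C\norm f_s\qquad\text{for }s\in\{2,m\}.
\]
\end{prop}

\begin{proof}
Let $s'$ be the conjugate exponent. We claim that for $\phi$ of mean zero,
\begin{equation}\label{R}
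|R(\phi)|\le C\norm u_{H^2}\norm u_{W^{2,s}}\norm{\nabla\phi}_{s'} .
\end{equation}
The boundary term is at most $C\norm\phi_{L^{s'}(\partial\Omega)}\norm{Du}^2_{L^{2s}(\partial\Omega)}$, which the trace theorem controls. For $s=2$, the interior term is bounded by Lemmas \ref{lem:compose} and \ref{lem:jac}. For $s=m$, it is at most $C\norm{\phi\circ Z}_{2m/(m-2)}\norm{D^2u}_2\norm{D^2u}_m$. Since $Z$ preserves area, the first norm equals $\norm\phi_{2m/(m-2)}\le C\norm{\nabla\phi}_{m'}$. This proves \eqref{R}.

Test the equation against $\nabla\phi(Z)$ and apply Lemma \ref{lem:identity}:
\[
\int\nabla(p-aP_u)\cdot\nabla\phi=\int(f-u)\cdot\nabla\phi(Z)+aR(\phi).
\]
By \eqref{R}, the boundedness of $\mathbb Q$ on $L^{s'}$ and Lemma \ref{lem:LLP},
\[
\norm{\nabla p}_s\le a\theta\norm{\Delta u}_s+C\big(\norm f_s+\norm u_{H^1}+\norm u_{H^2}\norm u_{W^{2,s}}\big).
\]
The equation also gives $a\norm{\Delta u}_s\le\norm{\nabla p}_s+\norm{f-u}_s$. Since $\theta<1$, elliptic regularity yields
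\begin{equation}\label{almost}
\norm u_{W^{2,s}}+\norm{\nabla p}_s\le C\big(\norm f_s+\norm u_{H^1}+\norm u_{H^2}\norm u_{W^{2,s}}\big).
\end{equation}
Finally, test the equation against $u$. We have $\cof DZ:Du=\det Du$, and we may take $q=p\circ Z$ to have mean zero. Ladyzhenskaya's inequality then gives
\[
\norm u_a^2=\int f\cdot u+\int q\det Du\le C\big(\norm f_2+\norm{\nabla p}_2\norm u_{H^2}\big)\norm u_{H^1}.
\]
So $\norm u_{H^1}\le C\norm f_s+C\delta_0\norm{\nabla p}_s$. Insert this in \eqref{almost} and take $\delta_0$ small.
\end{proof}

\subsection{The continuity argument}
Suppose first that $S\in W^{2,m}$. With a dot denoting mean zero, let
\[
\mathcal X=(W^{2,m}\cap W^{1,m}_0)\times\dot W^{1,m},\qquad\mathcal Y=L^m\times\dot W^{1,m}.
\]
Define the smooth map $\mathcal F:\mathcal X\to\mathcal Y$ by
\[
\mathcal F(u,q)=\big((I-a\Delta)u+\cof DZ\,\nabla q,\ \det DZ-1\big).
\]
Let $\mathcal I$ be the set of $t\in[0,1]$ for which $\mathcal F(u,q)=(tf,0)$ has a solution with $\norm u_{H^2}\le\delta_0$. Clearly $0\in\mathcal I$. By Proposition \ref{prop:apriori} with $s=m$, these solutions are bounded in $\mathcal X$. Since $W^{2,m}$ embeds compactly in $C^1$, the set $\mathcal I$ is closed.

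Take $\varepsilon$ small. The case $s=2$ of Proposition \ref{prop:apriori} shows that each such solution has $\norm u_{H^2}\le\delta_0/2$ and $\norm{\nabla p}_2\le C\varepsilon$. By Lemmas \ref{lem:compose} and \ref{lem:jac},
\begin{equation}\label{coercive}
\Big|\int q\det Dw\Big|\le\tfrac14\norm w_a^2\qquad\text{for all }w\in H^1_0 .
\end{equation}
The derivative of $\mathcal F$ at the solution is
\[
\mathcal L(v,\pi)=\big((I-a\Delta)v+\cof DZ\,\nabla\pi+\cof Dv\,\nabla q,\ \cof DZ:Dv\big).
\]
If $\mathcal L(v,\pi)=0$, testing against $v$ gives $\norm v_a^2=2\int q\det Dv$. So $\mathcal L$ is injective by \eqref{coercive}.

Composition with $Z^{-1}$ is an automorphism of both $\mathcal X$ and $\mathcal Y$. It turns $\mathcal L$ into a compact perturbation of
\[
(v,\pi)\mapsto\big(-aM_{ij}\partial_{ij}v+\nabla\pi,\ \dv v\big),\qquad M=(DZ\,DZ^T)\circ Z^{-1}.
\]
For every continuous positive definite $M$, this system with Dirichlet data is elliptic and satisfies the complementing condition. It is therefore semi-Fredholm from $\mathcal X$ to $\mathcal Y$ by the $L^m$ estimates of \cite{ADN}. Deforming $M$ linearly to $I$, where we have the Stokes isomorphism, shows that the index is zero. So $\mathcal L$ is invertible, and $\mathcal I$ is open in $[0,1]$ by the inverse function theorem.

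Thus $1\in\mathcal I$. We obtain a solution $Z^*\in\Diff\cap W^{2,m}$ of \eqref{EL} with $\norm{Z^*-\id}_{H^2}\le C\norm f_2$. If $Z\in\cK$ and $w=Z-Z^*$, then $\det DZ=\det DZ^*$ gives $\cof DZ^*:Dw=-\det Dw$. Now \eqref{expand} and \eqref{coercive} give \eqref{growth}.

For general $S\in H^2$, take smooth $S_k\to S$ in $H^2$ with $\norm{S_k-\id}_{H^2}\le\varepsilon$. The corresponding minimizers are bounded in $H^2$, so a subsequence converges in $H^1$ to some $Z^*\in\cK$. Both \eqref{growth} and the $H^2$ bound pass to the limit. \qed

\section{Counterexamples: proof of Theorem \ref{thm:counter}}

Assume that $0\in\Omega$, fix $\rho_0\le1$ with $\bar B_{\rho_0}\subset\Omega$, and put $\rho_j=8^{-j}\rho_0$. Let
\[
\Lambda=\diag(1,-1)\quad\text{if }d=2,\qquad\Lambda=\diag(-1,-1,2,0,\dots,0)\quad\text{if }d\ge3 .
\]
Fix a modulus $\omega$ that is not Dini, so that $\sum\omega(\rho_j)=\infty$, and let $\nu_j:=\min\{\omega(\rho_j),1/(j+1)\}$. Then $\sum\nu_j=\infty$. This is clear if $\nu_j=\omega(\rho_j)$ for all large $j$. Otherwise $\omega(\rho_j)\ge1/(j+1)$ for infinitely many $j$, and for each of them $\sum_{j/2\le i\le j}\nu_i\ge1/2$.

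\subsection{Large strain from small data}
Two operations turn a smooth solution of \eqref{EL} into another one.
\begin{itemize}
\item[(M1)] In a ball where $q$ is constant, replace $Z$ by another incompressible map that agrees with it near the boundary of the ball, and change $S$ by the same increment.
\item[(M2)] In a ball where $Z(x)=Ax$ with $A$ diagonal, take a test function $\psi$, add $A^{-1}\nabla\psi$ to $S$, and add $(I-a\Delta)\psi$ to $q$.
\end{itemize}
Both claims are immediate from the strong form of \eqref{EL}. We use (M1) to stretch $Z$, and then (M2) to bring $DS(0)$ back to $I$.

\begin{lemma}\label{lem:build}
Let $T\ge1$, and let $\eta>0$ be small depending on $T$. Let $\tau_j\in[0,T]$ satisfy $\tau_0=0$ and $|\tau_{j+1}-\tau_j|\le\eta\nu_j$, and put $A_j=e^{\tau_j\Lambda}$. There are smooth $S_j$, $Z_j\in\Diff$ and $q_j$, with $S_0=Z_0=\id$, such that:
\begin{itemize}
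\item[(i)] $(Z_j,q_j)$ solves \eqref{EL} for the datum $S_j$, and \eqref{growth} holds;
\item[(ii)] $Z_j(x)=A_jx$ near $\bar B_{\rho_j}$, $q_j$ is constant on $B_{\rho_j}$, and $|DZ_j|\le C_T$;
\item[(iii)] $S_{j+1}-S_j$ and $Z_{j+1}-Z_j$ have compact support in $B_{\rho_j}$;
\item[(iv)] $|DS_j-I|+|x||D^2S_j|\le C_T\,\eta\min\{\omega(|x|),\,1/\log(e\rho_0/|x|)\}$ on $B_{\rho_0}$.
\end{itemize}
The constant $C_T$ does not depend on $j$ or $\eta$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$. The field
\[
\xi_i=\frac1d\sum_k\partial_k\Big(\chi\,\big((\Lambda x)_ix_k-(\Lambda x)_kx_i\big)\Big)
\]
is divergence free and equals $\Lambda x$ on $B_{1/2}$. For $|t|\le1/4$, its flow $\Xi_t$ equals $e^{t\Lambda}$ on $B_{1/4}$, and $\norm{\Xi_t-\id}_{C^2}\le C|t|$.

Start from $q_0=0$. Given step $j$, let $t_j=\tau_{j+1}-\tau_j$ and
\[
Z_{j+1}(x):=Z_j\big(\rho_j\Xi_{t_j}(x/\rho_j)\big).
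\]
This map equals $A_{j+1}x$ on $B_{\rho_j/4}$. With $\diag(h_1,\dots,h_d)=A_{j+1}(A_j-A_{j+1})$, set
\[
\psi_j(x):=a\,\chi(4x/\rho_j)\sum_kh_k\big(\cosh(x_k/\sqrt a)-1\big),
\]
\[
S_{j+1}:=S_j+(Z_{j+1}-Z_j)+A_{j+1}^{-1}\nabla\psi_j,\qquad q_{j+1}:=q_j+(I-a\Delta)\psi_j .
\]
This is (M1) followed by (M2), so \eqref{EL} is preserved. On $B_{\rho_{j+1}}$ we have $(I-a\Delta)\psi_j=-a\sum h_k$, a constant. On the annulus $B_{\rho_j}\setminus B_{\rho_{j+1}}$, all later maps have gradient $A_jD\Xi_{t_j}(x/\rho_j)$. This gives (ii) and (iii).

Let $\zeta_j=S_{j+1}-S_j$. On $B_{\rho_j}$ we have $|D\zeta_j|+|x||D^2\zeta_j|\le C_T|t_j|$. On $B_{\rho_{j+1}}$, the $k$-th component of $\zeta_j$ is
\[
(A_{j+1}-A_j)_{kk}\big(x_k-\sqrt a\sinh(x_k/\sqrt a)\big),
\]
so the bound improves there to $C_T|t_j||x|^2$. Hence, for $\rho_{i+1}\le|x|<\rho_i$ and every $j$,
\[
|DS_j-I|+|x||D^2S_j|\le C_T\,\eta\,(\nu_i+i|x|^2)\le C_T\,\eta\,(\nu_i+|x|).
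\]
By the concavity of $\omega$ this gives (iv).

On the same annulus only $\psi_i$ can contribute to $\nabla q_j$, so $|\nabla q_j|\le C_T\eta/|x|$. The maps $Z_j$ are uniformly bi-Lipschitz and fix $0$. So the pressures, extended by zero, satisfy $|\nabla p_j(y)|\le C_T\eta/|y|$. Poincar\'e's inequality gives $\norm{p_j}_{\BMO}\le C_T\eta$, and Theorem \ref{thm:unique} gives \eqref{growth} for small $\eta$.
\end{proof}

The pressure does not have small oscillation here. This is why the $\BMO$ form of Theorem \ref{thm:unique} is needed.

\begin{proof}[Proof of Theorem \ref{thm:counter}(a)]
Take $T=1$. Since $\sum\nu_j=\infty$, we can choose $\tau_j$ to take each of the values $0$ and $1$ infinitely often. By Lemma \ref{lem:build}, $S_j\to S$ in $C^1$ and $Z_j\to Z^*$ in $H^1$. Thus $Z^*\in\cK$, and \eqref{growth} passes to the limit. So $\inf_{\Diff}J_S=J_S(Z^*)$, and only $Z^*$ can attain this value. But $DZ^*=A_j$ on $\partial B_{\rho_j}$, so $Z^*\notin C^1$.

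The limit $S$ satisfies (iv). This gives $\norm{D^2S}_{L^{d,s}}\le C\eta$, because $s>1$. It also gives $|DS(x)-DS(y)|\le C\eta\,\omega(t)$, where $t=|x-y|$. Indeed, if the segment $[x,y]$ meets $B_t$, use the bound on $DS-I$ in $B_{2t}$. Otherwise integrate $D^2S$ along the segment, on which $\omega(|z|)/|z|\le\omega(t)/t$. Now take $\eta$ small.
\end{proof}

\subsection{Buckling}
Let $\sigma=e^{-T}$ and $A=e^{T\Lambda}=\diag(\lambda_1,\dots,\lambda_d)$. Write $m_2(M)$ for the sum of the principal $2\times2$ minors of a matrix $M$. The next lemma is a version of the classical buckling of compressed layers.

\begin{lemma}\label{lem:buckle}
Let $r$ and $\varepsilon$ be as in Theorem \ref{thm:counter}(b), and let $T$ be large. For every $\bar\rho\in(0,\rho_0]$ there are a function $\psi$ and a field $u$ in $C_c^\infty(B_{\bar\rho})$ such that $\tr(Du\,A^{-1})=0$,
\[
\norm{A^{-1}\nabla\psi}_{C^1}+\norm{A^{-1}\nabla\psi}_{W^{2,r}}<\frac\varepsilon2,\qquad\frac12\norm u_a^2<\int m_2(Du\,A^{-1})\,(I-a\Delta)\psi .
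\]
\end{lemma}

\begin{proof}
Let $\theta=\lambda_2/\lambda_1$, so that $\theta=\sigma^2$ if $d=2$ and $\theta=1$ if $d\ge3$. Subscripts on $\Phi$ and $\phi$ denote derivatives. For $\Psi,\Phi\in C_c^\infty(B_1)$ and small $\rho$, set
\[
\psi(x)=\lambda_1^2\rho^2\Psi(x/\rho),\qquad u(x)=\rho\,(\Phi_2,-\theta\Phi_1,0,\dots,0)(x/\rho).
\]
Then $\tr(Du\,A^{-1})=0$ and $m_2(Du\,A^{-1})=\lambda_1^{-2}(\Phi_{11}\Phi_{22}-\Phi_{12}^2)(x/\rho)$. The last inequality of the lemma therefore holds for small $\rho$ provided that
\[
\mathcal E:=\frac12\int\big(|\nabla\Phi_2|^2+\theta^2|\nabla\Phi_1|^2\big)+\int\Delta\Psi\,(\Phi_{11}\Phi_{22}-\Phi_{12}^2)<0 .
\]
Fix a nonzero $\phi\in C_c^\infty(B_1)$, and a cutoff $0\le\chi\le1$ in $C_c^\infty(B_1)$ that equals $1$ near the support of $\phi$. Fix $\mu>0$ with $\mu^2\norm{\phi_{22}}_2^2>2\norm{D^2\phi}_2^2$. For large $k$ take
\[
\Psi=\theta\mu k^{-2}\chi\cos kx_1,\qquad\Phi=\phi-\theta^{-1}\mu k^{-2}\phi_{22}\cos kx_1 .
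\]
On the support of $\phi$ we have $\Delta\Psi=-\theta\mu\cos kx_1$. Up to errors $O(1/k)$, we have $\Phi_{11}=\phi_{11}+\theta^{-1}\mu\phi_{22}\cos kx_1$, and the other second derivatives of $\Phi$ are those of $\phi$. Since $\theta\le1$,
\[
\lim_{k\to\infty}\mathcal E\le\tfrac12\norm{D^2\phi}_2^2+\tfrac14\mu^2\norm{\phi_{22}}_2^2-\tfrac12\mu^2\norm{\phi_{22}}_2^2<0 .
\]

It remains to estimate $\zeta:=A^{-1}\nabla\psi$. If $d\ge3$, then $\theta=1$, so $k$ and $\Psi$ can be fixed independently of $T$. Since $|\lambda_1^2A^{-1}|\le C\sigma$, scale invariance gives $\norm{D\zeta}_\infty+\norm{D^2\zeta}_d\le C\sigma$.

If $d=2$, then $\lambda_1^2\theta=1$ and $A^{-1}=\diag(\sigma,\sigma^{-1})$. So $\norm{D\zeta}_\infty\le\mu\sigma+C/(\sigma k)\le2\mu\sigma$ for large $k$. Moreover $\norm{D^2\zeta}_r\to0$ as $\rho\to0$, because $r<2$. In both cases we choose $T$ large and then $\rho$ small.
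\end{proof}

\subsection{From instability to two minimizers}
The following lemma is in the spirit of Motzkin's theorem on sets with unique nearest points \cite{Motzkin}.

\begin{lemma}\label{lem:cut}
Let $\bar Z\in\Diff$ be smooth. Let $S^t$ and $q^t$ be smooth and affine in $t\in[0,1]$, and suppose that $(\bar Z,q^t)$ solves \eqref{EL} for the datum $S^t$. Assume that $\bar Z$ minimizes $J_{S^0}$ over $\cK$, but not $J_{S^1}$. Then there are $t\in[0,1]$ and $\zeta\in C_c^\infty(\Omega;\RR^d)$, as small as we wish in $C^2$, such that $J_{S^t+\zeta}$ has at least two minimizers in $\cK$.
\end{lemma}

\begin{proof}
For $Z\in\cK$ write $w=Z-\bar Z$. If $\phi\in C^\infty(\RR^d)$, then $\int\phi(Z)=\int\phi(\bar Z)$, and Taylor's formula gives
\begin{equation}\label{taylor}
\Big|\int\nabla\phi(\bar Z)\cdot w\Big|\le C_\phi\norm w_2^2 .
\end{equation}
Applied to the pressures, this gives $|\langle\bar Z-S^t,w\rangle_a|\le M\norm w_2^2$ for some $M$ and all $t$.

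Choose divergence free fields $v_i\in C_c^\infty(\Omega)$ that are dense among the divergence free fields of $H^1_0$. Let $V_n$ be the span of $v_i\circ\bar Z$ for $i\le n$. Orthogonality refers to $\langle\cdot,\cdot\rangle_a$. We claim that for some $n$,
\begin{equation}\label{finite}
Z\in\cK,\quad\norm w_2\le1/n,\quad w\perp V_n\qquad\Longrightarrow\qquad M\norm w_2^2\le\tfrac12\norm w_a^2 .
\end{equation}
If not, there are counterexamples $w_n$ for all $n$, and $w_n/\norm{w_n}_2$ is bounded in $H^1_0$. A weak limit point $\hat w$ has $\norm{\hat w}_2=1$ and is orthogonal to every $V_n$. By \eqref{taylor}, $\hat w\circ\bar Z^{-1}$ is divergence free, so $\hat w$ lies in the closure of $\bigcup V_n$. This contradiction proves the claim. Put $V=V_n$.

For $\zeta\in V$ define the continuous function
\[
g(t,\zeta):=\min_{\cK}J_{S^t+\zeta}-J_{S^t+\zeta}(\bar Z)=\min_{Z\in\cK}\Big(\tfrac12\norm w_a^2+\langle\bar Z-S^t-\zeta,w\rangle_a\Big)\le0 .
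\]
Along the flow of $\zeta\circ\bar Z^{-1}$, the derivative of $J_{S^t+\zeta}$ at $\bar Z$ is $-\norm\zeta_a^2$. So $g(t,\zeta)<0$ for $\zeta\ne0$. Let $t^*<1$ be the largest $t$ with $g(t,0)=0$. Then $g(t,\cdot)<0$ on all of $V$ when $t>t^*$. We may assume that $\bar Z$ is the only minimizer for $S^{t^*}$, since otherwise we are done.

Let $t_k\downarrow t^*$, and let $\zeta_k$ maximize $g(t_k,\cdot)$ on the closed unit ball of $V$. Since $g(t_k,\zeta_k)\ge g(t_k,0)\to0$, we have $\zeta_k\to0$. Let $\bar Z+w_k$ be a minimizer for $S^{t_k}+\zeta_k$. Weak limits of minimizers for convergent data are minimizers, so $\norm{w_k}_2\to0$.

Fix a large $k$, and suppose that this minimizer is unique. For $\zeta\in V$ and small $h>0$, let $\bar Z+w^h$ be a minimizer for $S^{t_k}+\zeta_k+h\zeta$. Then
\[
g(t_k,\zeta_k)\ge g(t_k,\zeta_k+h\zeta)\ge g(t_k,\zeta_k)-h\langle\zeta,w^h\rangle_a .
\]
By uniqueness $w^h\rightharpoonup w_k$ as $h\to0$, so $\langle\zeta,w_k\rangle_a\ge0$. As $\zeta$ is arbitrary, $w_k\perp V$. Now \eqref{finite} gives
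\[
g(t_k,\zeta_k)\ge\tfrac12\norm{w_k}_a^2-M\norm{w_k}_2^2\ge0,
\]
a contradiction. So the minimizer for $S^{t_k}+\zeta_k$ is not unique for any large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(b)]
Choose $T$ as in Lemma \ref{lem:buckle}. Apply Lemma \ref{lem:build} with a sequence that reaches $\tau_j=T$ at some step $j$. By (iv), for small $\eta$ we have $\norm{S_j-\id}_{C^1}+\norm{S_j-\id}_{W^{2,r}}<\varepsilon/4$. Take $\psi$ and $u$ from Lemma \ref{lem:buckle} with $\bar\rho=\rho_j$, and set
\[
\bar Z=Z_j,\qquad S^t=S_j+tA^{-1}\nabla\psi,\qquad q^t=q_j+t(I-a\Delta)\psi .
\]
By (M2) these solve \eqref{EL}, and $\bar Z$ minimizes $J_{S^0}$.

Let $Z^h$ be $\bar Z$ followed by the time-$h$ flow of the divergence free field $u(A^{-1}\cdot)$. Then $w=Z^h-\bar Z$ is supported in $B_{\rho_j}$ and equals $hu+O(h^2)$ in $C^1$. Since $\det(I+Dw\,A^{-1})=1$,
\[
\cof D\bar Z:Dw=\tr(Dw\,A^{-1})=-h^2m_2(Du\,A^{-1})+O(h^3).
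\]
The function $q_j$ is constant on $B_{\rho_j}$, so it contributes nothing to \eqref{expand}. Therefore
\[
J_{S^1}(Z^h)-J_{S^1}(\bar Z)=h^2\Big(\tfrac12\norm u_a^2-\int m_2(Du\,A^{-1})\,(I-a\Delta)\psi\Big)+O(h^3),
\]
which is negative for small $h$. Lemma \ref{lem:cut} now provides the required datum $S=S^t+\zeta$.
\end{proof}

\end{document}
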